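# SQUARE-ROOT DEPINNING IN HIGH DIMENSIONAL RANDOM-FIELD FERROMAGNETS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a driven interface in the zero-temperature random-field Ising model in large dimension $d$, at fixed disorder strength. Above five dimensions its velocity is commonly expected to be linear in the reduced field. For the diagonal interface of the simple cubic lattice with parallel update, we prove that the limit $d\to\infty$ gives a square-root law instead, and we determine its threshold and amplitude. At fixed fields below this threshold the velocity vanishes faster than exponentially in $d$. The second result also holds on the body centered cubic lattice and for random sequential update.

## 1. INTRODUCTION

At zero temperature an interface between two domains of the random-field Ising model (RFIM) is held by the disorder until the driving field $H$ reaches a value $H_c$. Beyond this value its velocity is usually written as
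$$v\sim (H-H_c)^\beta . \tag{1}$$

Roters, Lübeck and Usadel (2002a) simulated this transition up to $d=5$. They fitted the five dimensional data to a linear law with a logarithmic factor of exponent $0.42\pm0.1$, and inferred the upper critical dimension $d_c=5$. The mean field value $\beta_{\rm MF}=1$ was taken from the quenched Edwards-Wilkinson (QEW) equation (Nattermann et al., 1992), and the behavior above $d_c$ was left open. Later data for $d=6$ are compatible with $\beta=1$, although the effective exponent does not saturate (Roters et al., 2002b). For the QEW equation, renormalization gives the logarithmic exponent $2/9$ (Fedorenko and Stepanow, 2003). Rigorous work on related models provides criteria for a positive velocity (Bodineau and Teixeira, 2015; Fischer and Ingmanns, 2026). To our knowledge the mean field law has not been derived from the RFIM itself.

In this paper we take the limit $d\to\infty$ directly in the RFIM, for a range of disorder strengths that includes the simulated one. The interface then advances layer by layer, and for parallel update on the simple cubic lattice we prove
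$$v\simeq \frac1{4\pi}\sqrt{\frac{d\,(H-H_s)}{\Delta}} . \tag{2}$$
Here $\Delta$ is the half-width of the field distribution and $H_s$ is an explicit threshold. The exponent of this limit is therefore $1/2$. We also bound the motion at lower fields. That bound excludes a linear law with dimension-independent amplitude and range, including for the lattice and update used in the simulations. We do not determine the exponent at the true $H_c$ in any fixed dimension.

Square roots are known from simplified models. Leschhorn (1992) obtained one in a mean field model with discrete heights, see Schütze (2010). Ohta, Rosinberg and Tarjus (2013) found a saddle-node bifurcation for RFIM growth on a tree, where upper layers do not act back on lower ones and the velocity jumps. The bottleneck that we meet within one layer is of the kind found for bootstrap percolation and peeling on random graphs (Janson et al., 2012; Jiang et al., 2013). As in Balogh, Bollobás and Morris (2009), we use the locally tree-like structure of a high dimensional lattice.

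## 2. THE MODEL

The Hamiltonian is
$$\mathcal H=-J\sum_{\langle x,y\rangle}S_xS_y-\sum_x (H+h_x)S_x ,$$
with $S_x=\pm1$ and each bond counted once. The fields $h_x$ are independent and uniform on $(-\Delta,\Delta)$. We fix $J<\Delta<2J$; the simulations cited above use $\Delta=1.7J$.

We consider two geometries in which a clean interface moves at every $H>0$.

- The simple cubic (sc) lattice is $\mathbb Z^d$, with layers $\Lambda_k=\{x:\sum_i x_i=k\}$. We put $z=d$.
- The body centered cubic (bcc) lattice is generated by the neighbor vectors $(\pm1,\dots,\pm1)$, with layers $\Lambda_k=\{x:x_d=k\}$. We put $z=2^{d-1}$.

Each site has $z$ lower and $z$ upper neighbors. Distances are graph distances. The layers $k\le0$ are held up, and all other spins start down.

An updated spin aligns with its local field, which is $2J(n-z)+H+h_x$ if $n$ of its neighbors are up. In the *random sequential* update each spin is updated at rate one. In the *parallel* update all spins are updated at integer times. Even and odd layers then change alternately, so this coincides with the checkerboard update.

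For $0<H<\Delta$ a spin needs $z-1$, $z$ or $z+1$ up neighbors in order to flip. We call its site *weak* in the first case and *strong* in the last. These cases have probabilities
$$p=\max\Big(0,\frac{H+\Delta-2J}{2\Delta}\Big),\qquad q=\frac{\Delta-H}{2\Delta}.$$
No spin flips back, since a first such flip would require an earlier one. The set of up spins increases with $H$ and with the initial configuration.

Let $m_k(t)$ be the probability that a given spin of $\Lambda_k$ is up at time $t$. The position and the velocity of the interface in the infinite system are
$$X(t)=\sum_{k\ge1}m_k(t),\qquad v=\limsup_{t\to\infty}X(t)/t .$$
All estimates below are for sufficiently large $d$, and constants depend only on $\Delta/J$.

## 3. INTERFACE DYNAMICS NEAR THE THRESHOLD

In this section we use the sc lattice with parallel update. Put
$$\lambda=qd,\qquad \delta=1+\ln(pd\lambda)-\lambda .$$
Let $H_s$ be the field at which $\delta=0$ and $\lambda>1$. Since $p=1-J/\Delta-\lambda/d$,
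$$H_s=\Delta-\frac{2\Delta}{d}\Big[\ln d+\ln\ln d+1+\ln(1-J/\Delta)+o(1)\Big].$$
Our reduced field is $h=d(H-H_s)/\Delta$. For bounded $h$ we have $\lambda\sim\ln d$ and $\delta=(1+o(1))h/2$. We write $\log^*d$ for the number of logarithms needed to bring $d$ below one.

**Theorem 1.** *Let $d\to\infty$.*

*(a) If $h\to0$ and $h\ln d\to\infty$, then uniformly in $t\ge0$*
$$X(t)\le(1+o(1))\frac{\sqrt h}{4\pi}\,t+4 .$$

*(b) If in addition $h(\log^*d)^2\to0$, then uniformly in $t\le d^{1/5}$*
$$X(t)\ge(1-o(1))\frac{\sqrt h}{4\pi}\,t-1 .$$

*(c) If $h\le-5/\ln d$, then $v\le d^{-1/30}$.*

Parts (a) and (b) give Eq. (2) during the passage of $d^{1/5-o(1)}$ layers. The upper bounds hold for all times.

The mechanism is as follows. After one step the first layer is up except for its strong sites, which we call *holes*. A weak site of the second layer flips if only one hole is left below it, and that hole is filled in the next step. Suppose that a small fraction $y/\lambda$ of the holes has been filled. Neglecting correlations, a given hole then has such a weak neighbor with probability close to $pd\,e^{-\lambda+y}$. This suggests the iteration
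$$y_{j+1}=\exp(\varepsilon-1+y_j) \tag{3}$$
with $\varepsilon=\delta$ and two time steps per round. We shall bound the lattice dynamics from both sides by Eq. (3) with $\varepsilon=\delta+O(1/\lambda)$.

**Lemma 1.** *Let $-1\le y_0\le0$. If $\varepsilon\le0$, then $y_j\le1$ for all $j$. As $\varepsilon\downarrow0$, the first indices with $y_j>2$ and with $y_j>3$ are both $\pi\sqrt{2/\varepsilon}+O(\varepsilon^{-1/3})$.*

*Proof.* The first claim follows by induction. For the second, the increment at $u=y-1$ is $\varphi(u)=e^{\varepsilon+u}-1-u$. Put $\kappa=\varepsilon^{1/6}$. For $|u|\ge\kappa$ we have $\varphi\ge\kappa^2/4$, so $O(\kappa^{-2})$ steps are spent in $\kappa\le|u|\le2$.

For $|u|\le2\kappa$ we have $\varphi=(\varepsilon+u^2/2)(1+O(\kappa))$ and $\varphi'=O(\kappa)$. Each step there contributes $1+O(\kappa)$ to $\int du/(\varepsilon+u^2/2)$. Over $|u|\le\kappa$ this integral equals $\pi\sqrt{2/\varepsilon}-O(1/\kappa)$. ∎

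### Upper bound for one layer

In the *truncated process* with base $k$, the layers $\le k$ are held up, the layers $\ge k+3$ are held down, and the two layers in between start down. Fix an integer $N\ge1$. A site of $\Lambda_{k+3}$ is *early* if at least $d-1$ of its lower neighbors are up at time $2N$ in this process. This event depends only on the fields in $\Lambda_{k+1}$ and $\Lambda_{k+2}$.

**Lemma 2.** *Let $h$ be bounded and $N\le d^{1/30}$. Suppose that Eq. (3) with $y_0=0$ and $\varepsilon=\delta+2/\lambda$ gives $y_N\le2$. Then a given site is early with probability at most $\exp(-d^{1/11})$.*

*Proof.* Take $k=0$. Let $C_0=\emptyset$. Let $C_{j+1}$ consist of the holes $w$ that have a weak upper neighbor $c$ such that all other holes below $c$ lie in $C_j$.

In the truncated process a hole flips only after one of its upper neighbors. That neighbor flipped while the hole was down, so it is weak and its other lower neighbors were up. By induction, a hole that is up at time $2j+2$ lies in $C_j$.

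Suppose $x\in\Lambda_3$ is early. Each site $x-e_i-e_j$ with $i<j$ is adjacent to two lower neighbors of $x$, and is therefore up at time $2N+1$. Hence all holes among these sites lie in $C_N$.

The *rank* of $w\in C_N$ is the first $j$ with $w\in C_j$. Choose a weak site $c(w)$ that certifies this rank, and call the other holes below $c(w)$ the *children* of $w$. Children have smaller rank, and so the map $c$ is injective. Let $W(w)$ consist of $w$ and its descendants.

For a set of roots in $C_N$, take the union of their sets $W(w)$ and keep one parent for each site that is not a root. The result is a forest with at most $N$ generations, with $s$ distinct vertices $w$ and $s$ distinct sites $c(w)$. We say that such a forest *occurs* if its vertices are strong, the sites $c(w)$ are weak, and no further lower neighbor of a site $c(w)$ is strong.

Two sites of $\Lambda_2$ share at most one lower neighbor, so the last condition concerns at least $sd-s^2$ sites. Put $K=\lfloor d^{1/10}\rfloor$. For $s\le K^2$ we have $qs\le1/\lambda$, and a given forest occurs with probability at most
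$$(pq)^s(1-q)^{sd-s^2}\le\omega^se^{-s/\lambda},\qquad \omega=pq\,e^{-\lambda+2/\lambda}.$$

Let $G_j$ be the sum of $\omega^s$ over all trees with a given root and at most $j$ generations, now without requiring distinct sites. Then $G_0=0$ and $G_{j+1}\le d\omega(1+G_j)^d$. Since $d^2\omega=e^{\delta+2/\lambda-1}$, we obtain $dG_j\le y_j$. In particular $G_N\le2/d$.

Fix a set $V$ of $\lceil2K/q\rceil$ of the sites $x-e_i-e_j$. Consider four events.

1. Some site of $\Lambda_2$ within distance $2N+1$ of $x$ has more than $K$ holes below it. The probability per site is at most $(e\lambda/K)^K$.
2. Some $w\in C_N$ within that distance has $K\le|W(w)|\le K^2$. The probability per site is at most $G_Ne^{-K/\lambda}$.
3. The set $V$ contains fewer than $K$ holes. The probability is at most $e^{-K/4}$.
4. A forest with $K$ roots in $V$ and $s\le K^2$ occurs. The probability is at most $\binom{|V|}{K}G_N^K\le(6e/\lambda)^K$.

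Their union has probability at most $4(2d+1)^{2N+1}e^{-K/\lambda}\le\exp(-d^{1/11})$.

Suppose that $x$ is early and none of the four events occurs. We use the intermediate-scale argument of Aizenman and Lebowitz (1988). If a hole $w\in V$ had $|W(w)|\ge K$, choose $w'\in W(w)$ of least rank with $|W(w')|\ge K$. It has at most $K$ children, so $|W(w')|\le K^2$, which is event 2. Thus $|W(w)|<K$ for every hole in $V$. Any $K$ of these holes then produce event 4, a contradiction. ∎

### Upper bound for all times

We must exclude that rare early sites speed up the whole interface. Let $N$ be as in Lemma 2, and suppose that $x_0\in\Lambda_n$ is up at time $t_0=t$ in the full process. We construct sites $x_i$ that are up at times $t_i$, stopping when $\Lambda_2$ is reached. Let $x_i\in\Lambda_{k+3}$ with $k\ge0$.

*Slow step.* If some site of a layer $\ge k+2$ within distance $2N+1$ of $x_i$ is up at time $t_i-2N\ge0$, we take it as $x_{i+1}$ and put $t_{i+1}=t_i-2N$.

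*Fast step.* Otherwise no such site is up at time $t'=\max(t_i-2N,0)$. Within distance $2N$ of $x_i$, the up sites at time $t'$ then lie in layers $\le k$ or are non-strong sites of $\Lambda_{k+1}$. All of these are up at time $1$ in the truncated process with base $k$.

Let $s\le2N$ be least such that some site $x'$ of a layer $\ge k+3$, within distance $2N-s$ of $x_i$, is up at time $t'+s$. It exists, and $t'+s\le t_i$, because $x_i$ is up at time $t_i$. Before that moment the truncated process, shifted by one step, dominates the full process in the shrinking ball. Therefore $x'\in\Lambda_{k+3}$, and $x'$ is early. We take one of its up lower neighbors as $x_{i+1}$ and put $t_{i+1}=t_i$.

No step descends by more than one layer, and there are at most $t/(2N)$ slow steps. Put $\theta=1/\ln d$ and assume
$$(1-\theta)n\ge t/(2N)+2 .$$
Then at least $\theta n$ different layers are left by fast steps.

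A slow step rises by at most $2N+1$ layers, so there are at most $(2N+3)n$ steps in total. Each has length at most $2N+1$. The number of possible sequences, including the types of their steps, is thus at most $\exp(CN^2n\ln d)$.

The endpoint of a fast step has an early upper neighbor, and these events are independent for distinct layers of equal parity. By Lemma 2,
$$m_n(t)\le\exp(CN^2n\ln d)\,\big(d\,e^{-d^{1/11}}\big)^{\theta n/2}\le e^{-n}.$$
Summing over $n$ gives
$$X(t)\le\frac{t}{2N(1-\theta)}+4 .$$

In case (a) we have $\delta\lambda\to\infty$, and Lemma 1 permits $N=(1-o(1))2\pi/\sqrt h$. This proves (a). At $h=-5/\ln d$ we have $\delta+2/\lambda<0$, which permits $N=\lfloor d^{1/30}\rfloor$. Monotonicity in $H$ gives (c).

### Lower bound

We need the following inequality of Gavinsky et al. (2015). Let $m$ indicator variables, each of mean at most $a$, be functions of independent random variables, each of which enters at most $k$ of the indicators. Then their sum exceeds $(a+\eta)m$ with probability at most $\exp(-2\eta^2m/k)$.

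**Lemma 3.** *Under the assumptions of (b) there is an integer $\tau=(1+o(1))4\pi/\sqrt h$ such that a given $x\in\Lambda_1$ is down at time $\tau$ with probability at most $\exp(-d^{1/4}/4)$.*

*Proof.* Put $\eta=d^{-1/8}$ and define
$$\rho_0=1+\eta,\qquad a_j=\exp\big[-(1-2\eta)pd\,e^{-\lambda\rho_j}\big],\qquad\rho_{j+1}=a_j+3\eta .$$
The numbers $y_j=\lambda(1-\rho_j)$ satisfy $-1\le y_0\le0$ and
$$y_{j+1}=\lambda\Big[1-\exp\big(-(1-2\eta)e^{\delta-1+y_j}/\lambda\big)\Big]-3\eta\lambda .$$
For $-1\le y_j\le3$ the right side is at least $\exp(\delta-C/\lambda-1+y_j)$. For $y_j\ge3$ it is at least $\min(e^{y_j}/5,\lambda/2)$, because $1-e^{-u}\ge0.63\min(u,1)$.

Let $n-1$ be the first index with $y_j\ge\lambda/2$. Lemma 1 gives
$$n\le(1+o(1))2\pi/\sqrt h+O(\log^*d)=(1+o(1))2\pi/\sqrt h .$$
In particular $n\le\ln d$. It suffices to bound the probability that $x$ is down at time $2n+1$.

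We use only flips that propagate toward $x$. For disjoint sets $A,B\subset\{1,\dots,d\}$ write
$$[A,B]=x+\sum_{i\in A}e_i-\sum_{j\in B}e_j .$$
Let $V_r\subset\Lambda_1$ consist of these sites with $|A|=|B|=r$, and $Y_r\subset\Lambda_2$ of those with $|A|=r+1$, $|B|=r$. The *outer neighbors* of a site of $V_r$ are obtained by adding a new index to $A$. Those of a site of $Y_r$ are obtained by adding a new index to $B$.

We generate the holes in two stages. Each site of $\Lambda_1$ is *marked* with probability $d^{-1/2}$, and each marked site is strong with probability $\lambda/\sqrt d$. Unmarked sites are not strong. An outer neighbor $c$ of $w=[A,B]\in V_r$ is *clear for $w$* if the $2r$ sites $c-e_j$ with $j\in A\cup B$ are unmarked. For fixed $w$ these events are independent. We require two properties for all $r<n$.

- Each site of $Y_r$ has between $\sqrt d/2$ and $(1+\eta)\sqrt d$ marked outer neighbors.
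- Each site of $V_r$ has at least $(1-\eta)d$ clear outer neighbors.

By Chernoff's bound they fail with probability at most $2e^{-d^{1/4}/3}$ per site. We condition on marks with both properties.

No site of $V_n$ is called *released*. For $r=n-1,\dots,0$, a site of $Y_r$ is *open* if it is weak and all its strong outer neighbors are released. A site of $V_r$ is *released* if it has a clear open outer neighbor. By induction, a released site of $V_r$ is up at time $2(n-r)+1$.

Let $E_j$ be the event that every site of $Y_r$, with $r=n-1-j$, has at most $\rho_j\sqrt d$ marked outer neighbors that are not released. The event $E_0$ holds by the first property of the marks.

Condition on the types of the sites of $Y_{r+1},V_{r+2},Y_{r+2},\dots$. They determine which sites of $V_{r+1}$ are released. Assume that $E_j$ holds. A site of $Y_r$ is then open with probability at least
$$p\,(1-\lambda/\sqrt d)^{\rho_j\sqrt d}\ge(1-\eta)\,p\,e^{-\lambda\rho_j}.$$
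For the different outer neighbors of one site of $V_r$, these events involve disjoint sets of sites. That site therefore fails to be released with probability at most $a_j$.

If $r\ge1$, consider $[A,B]\in Y_{r-1}$. Whether its outer neighbor $[A,B\cup\{l\}]$ is released depends only on the types of the sites
$$[A\cup\{i\},B\cup\{l\}]\quad\text{and}\quad[A\cup\{i\},B\cup\{l,l'\}] .$$
Each of these sites is used by at most two values of $l$. We apply the inequality quoted above to the marked outer neighbors of $[A,B]$. Except with probability $e^{-d^{1/4}/2}$, at most $(a_j+\eta)(1+\eta)\sqrt d\le\rho_{j+1}\sqrt d$ of them are not released. A union bound over $Y_{r-1}$ gives $E_{j+1}$.

Finally, given $E_{n-1}$, the site $x$ is not released with probability at most $a_{n-1}\le e^{-d^{1/3}}$. The union bounds involve at most $(2d+1)^{2n}=\exp(O(\ln^2d))$ sites, which proves the lemma. ∎

Call a site of $\Lambda_k$ *late* if it is down at time $\tau$ when the process starts with the layers $\le k-1$ up. By monotonicity and induction on $k$, a site of $\Lambda_k$ is up at time $k\tau$ unless a late site lies within distance $k\tau$. For $k\tau\le t\le d^{1/5}$ this exception has probability at most $(2d+1)^te^{-d^{1/4}/4}=o(1)$. Thus $X(t)\ge(1-o(1))\lfloor t/\tau\rfloor$, which completes the proof of Theorem 1.

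## 4. THE MOTION BELOW THE THRESHOLD

So far the field has been close to $H_s$. At lower fields the interface can enter a new layer only through a rare region with unusually few strong sites. We now estimate the resulting velocity on both lattices.

**Theorem 2.** *Let $0<H<\Delta$. For either update and sufficiently large $d$,*
$$v\le\exp\big(-2^{\,qd/(32\ln d)}\big)\quad\text{on the sc lattice, if }qd\ge100\ln^2d ,$$
$$v\le\exp\big(-q\,2^d/(4d)\big)\quad\text{on the bcc lattice, if }q\,2^{d-1}\ge d^3 .$$

The *predecessors* of a flipped spin are the neighbors that were up before it flipped. Its *ancestors* are the spin itself and all spins reached by repeatedly passing to predecessors. We divide the positive layers into slabs of $b$ consecutive layers.

**Lemma 4.** *Suppose that certain sites are called nuclei. Assume that being a nucleus depends only on the fields in the site's own slab and has probability at most $\epsilon$. Assume also that every flipped spin above a slab has a nucleus of that slab among its ancestors. Then*
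$$v\le6e^2zb\gamma,\qquad\gamma=(e^2\epsilon)^{1/(d+1)} .$$

*Proof.* Put $L=\lceil2e^2zt\rceil$. For $\ell\ge L$, a chain of $\ell$ successive flips of neighboring spins ends at a given site by time $t$ with probability at most $(2zt)^\ell/\ell!\le e^{-\ell}$. For parallel update it is impossible. Such chains contribute $O(1)$ to $X(t)$.

Otherwise, an up spin above $m\le L$ slabs is joined to a nucleus in each of them, with successive distances adding up to at most $L$. A ball of radius $r$ has at most $(2r+1)^d$ sites. The probability of this event is therefore at most
$$\binom{L+m}{m}\Big(\frac{2L}m+1\Big)^{dm}\epsilon^m\le\big[e\,\epsilon\,(3L/m)^{d+1}\big]^m .$$
For $m\ge3\gamma L$ the right side is at most $e^{-m}$. Hence $X(t)\le3b\gamma L+O(b)$. ∎

**The bcc lattice.** Take $b=2$. In the slab $\Lambda_{k+1}\cup\Lambda_{k+2}$, a nucleus is a site of $\Lambda_{k+2}$ with at most one strong lower neighbor. We may take $\epsilon=ze^{-q(z-1)}$.

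Given a flipped spin above the slab, consider its earliest ancestor in the layers $\ge k+2$. This ancestor lies in $\Lambda_{k+2}$ and has at least $z-1$ predecessors in $\Lambda_{k+1}$. These flipped without an up upper neighbor, so they are not strong. The ancestor is thus a nucleus. Lemma 4 gives $\ln v\le-qz/(d+1)+O(d)$, which implies the claim.

**The sc lattice.** Any $M$ sites of $\mathbb Z^d$ span at most $M\log_2M$ bonds. This standard bound follows by induction: a cut perpendicular to an axis into parts of sizes $M_1\le M_2$ is crossed by at most $M_1$ bonds.

Put $r=\lfloor qd/(16\ln d)\rfloor$, $R=2^r$ and $b=r+2$, and consider the slab with layers $k+1,\dots,k+r+2$. For a set $B$ in the layers $k+2,\dots,k+r+2$, let $\hat B$ consist of $B$ and its lower neighbors. The nuclei are the sites of all such sets $B$ that satisfy three conditions:

- $B$ is connected by steps of length at most two;
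- $R\le|B|\le2dR$;
- $\hat B$ contains at most $|B|$ strong sites.

We first bound $\epsilon$. The assumption on $qd$ gives $|\hat B|\le2d(d+1)R\le R^2$. Counting bonds, we find
$$d|B|\le|\hat B|\log_2|\hat B|\le2r|\hat B| .$$
By Chernoff's bound the third condition has probability at most $\exp(|B|-q|\hat B|/2)\le(e/d^4)^{|B|}$. At most $(4ed^2)^s$ sets of size $s$ contain a given site and satisfy the first condition. Summing over $s\ge R$, we may take $\epsilon=e^{-R}$.

Next we show that a nucleus is needed. Given a flipped spin above the slab, let $x$ be its earliest ancestor in the layers $\ge k+r+2$. Then $x\in\Lambda_{k+r+2}$, and its other ancestors lie lower. Let $A(y)$ be the set reached from $y$ through predecessors without leaving the layers $>k$, with $y$ included. Let $B(y)$ be its part in the layers $\ge k+2$.

Let $M_i$ count the sites of $A(x)$ in the layers $\ge i$. Each flipped spin has at least $d-1$ predecessors, so
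$$(d-1)M_{i+1}\le M_i\log_2M_i\qquad(k+2\le i\le k+r+1).$$
If $M_{k+2}<R$, this gives $M_i\ge2M_{i+1}$ and hence $M_{k+2}\ge2^r$, a contradiction. Thus $|B(x)|\ge R$.

Let $y$ be the earliest site of $A(x)$ with $|B(y)|\ge R$, and put $A=A(y)$, $B=B(y)$. Then $|B|\le1+2d(R-1)$. The set $B$ is connected by steps of length at most two, since no bond lies within $\Lambda_{k+1}$.

Exactly $d|B|$ bonds join sites of $B$ to their lower neighbors, and they include all bonds inside $A$. Assign to each site of $A$ the bonds to its predecessors in $A$. Every site of $B$ receives at least $d-1$ bonds, and every strong site of $A$ receives at least one bond beyond this count. Each site of $\hat B\setminus A$ is the lower end of a further bond. Hence $\hat B$ has at most $|B|$ strong sites, and the sites of $B$ are nuclei.

Lemma 4 now gives $v\le e^{-R/(2d)}$. Since $2^{qd/(32\ln d)}\ge4d$, Theorem 2 follows. ∎

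We compare this with the velocity at $H=\Delta$, where there are no strong sites. For parallel update $v(\Delta)=1$. For random sequential update, the flipping time in layer $k$ is dominated by the largest of $z^k$ sums of $k$ independent unit exponential times. Hence $1-m_k(t)\le(2z)^ke^{-t/2}$ and $v(\Delta)\ge1/(2\ln 2z)$.

In all four cases, therefore, $v(H)/v(\Delta)\to0$ as $d\to\infty$ for every fixed $H<\Delta$. This rules out a law
$$c_1(H-H_c)\le v(H)/v(\Delta)\le c_2(H-H_c),\qquad0\le H-H_c\le c_3 ,$$
with positive constants independent of $d$. Its left inequality would force $H_c\to\Delta$, and its right inequality would then fail at $H=\Delta$.

## 5. SUMMARY

We derived the large-$d$ behavior of a driven RFIM interface without assuming an elastic description. On the sc lattice with parallel update, the filling of each layer passes through a bottleneck. This gives the square-root law of Eq. (2), with an explicit threshold and amplitude, in place of the linear law taken from the QEW equation. At fixed $H<\Delta$ the velocity vanishes faster than exponentially in $d$, on both lattices and for both updates.

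The lower bound in Theorem 1 covers times up to $d^{1/5}$ and a window of reduced fields that shrinks with $d$. We expect that in fixed dimension $H_s$ is a spinodal, with slow nucleation-driven motion continuing down to a smaller $H_c$, but we have not proved this. The lattice potential is known to compete with disorder for static interfaces (Emig and Nattermann, 1998). Whether it eventually modifies the logarithmic law in five dimensions remains open.
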